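\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Independence of the moment conjectures]{Short mean values, twists of Verblunsky coefficients and the independence of the Keating--Snaith moment conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic formula for the $2k$-th moment of $\zeta(\frac12+it)$ is known only for $k=1$ and $2$, although lower bounds for the sixth moment are now within half a percent of the conjecture. We determine, in the random matrix model, when such a formula can be deduced from shorter mean values. For real $k>1$, the mean values which correspond to Dirichlet polynomials of total length $T^{\sigma}$ determine the leading term of the $2k$-th moment if and only if $k$ is an integer and $k\leq\sigma$. In every other case we construct probability measures on $\mathrm{U}(N)$ which reproduce all of these mean values exactly, satisfy the GUE hypothesis, obey the Keating--Snaith asymptotic at every positive exponent other than $k$, and violate it at $k$. In particular, no minorant with $\sigma<3$ gives the constant $42$ in the sixth moment.
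\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Lambert series provide one of the oldest routes to mean value theorems for the Riemann zeta function. Wigert's transformation \cite{wigert} of $\sum_{n\geq1}(e^{ny}-1)^{-1}$ yields the asymptotic expansion of $\int_0^\infty|\zeta(\frac12+it)|^2e^{-\delta t}\,dt$ as $\delta\to0$; see \cite[\S7.15]{titch}. Banerjee, Dixit and Gupta \cite{bdg} found the corresponding transformation for $\sum_{n\geq1}\log(n)/(e^{ny}-1)$ and applied it to
\begin{equation}\label{bdgmean}
\int_0^\infty\zeta\left(\tfrac12-it\right)\zeta'\left(\tfrac12+it\right)e^{-\delta t}\,dt.
\end{equation}
Higher powers of the logarithm have since been treated by Chorge, Dixit and Kumar \cite{cdk}.

The problem behind this work is the conjecture that, for every $k>0$,
\begin{equation}\label{conj}
M_k(T):=\int_0^T\left|\zeta\left(\tfrac12+it\right)\right|^{2k}dt\sim a_k\,g_k\,T\log^{k^2}(T),\qquad g_k=\frac{G(1+k)^2}{G(1+2k)}.
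\end{equation}
Here $a_k$ is an explicit Euler product and $G$ is the Barnes function. The value $g_3=42/9!$ was predicted by Conrey and Ghosh \cite{cg}, and the general value by Keating and Snaith \cite{ks}. Only the cases $k=1$ and $2$ are known.

The order of magnitude in \eqref{conj} is understood. The lower bound holds for all $k>0$ \cite{hs}, and Harper \cite{harper} proved the upper bound on the Riemann hypothesis, a formally verified proof of which was announced in November 2026 (see \cite{banks}). What remains is the constant. For $k=3$, the number $42$ has been approached from below by combining known mean values with more and more elaborate inequalities. Durkan and Page \cite{dp} reached $34.4$ and, after several intermediate improvements, Wang \cite{wang} has reached $41.80$. It is natural to ask whether this process can arrive at $42$. More generally, does \eqref{conj} follow from the Riemann hypothesis, the functional equation, the statistics of the zeros and the lower moments with their twists?

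The goal of this paper is to answer this question in the model from which $g_k$ comes. The answer is negative. Our theorems are about that model, and they neither prove nor disprove \eqref{conj} for the zeta function itself.

Let $\E$ denote the mean with respect to Haar measure on $\mathrm{U}(N)$, and let $\langle f\rangle$ denote the mean of a function $f$ over the unit circle $\T$. Put
\begin{equation*}
\Lambda_U(z)=\det(I-zU)=\sum_{a=0}^{N}(-1)^ae_a(U)z^a,\qquad \M_k(U)=\big\langle|\Lambda_U|^{2k}\big\rangle .
\end{equation*}
Keating and Snaith showed that $\E\M_k\sim g_kN^{k^2}$. In the usual dictionary, $N$ stands for $\log(T)$, and $e_a$ stands for the part of $\sum n^{-1/2-it}$ with $\log(n)$ close to $a$. The Riemann hypothesis is built in, and the functional equation is the identity $\overline{e_a}=e_{N-a}/\det(U)$, which allows a sum to be replaced by its dual when the latter is shorter. Accordingly, let $\Pol_N(\sigma)$ be the complex linear span of the functions
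\begin{equation}\label{level}
\det(U)^{j}\prod_{i=1}^{r}e_{a_i}(U)\qquad\text{with}\qquad j\in\mathbb{Z},\quad r\geq0,\quad\sum_{i=1}^{r}\min(a_i,N-a_i)\leq\sigma N.
\end{equation}
We say that its elements have \emph{level} $\sigma$. They model products of Dirichlet polynomials of total length at most $T^\sigma$. The standard mean values have the following levels.
\begin{enumerate}
\item[(a)] The values of $\Lambda_U$ and of its derivatives, and their conjugates, have level $\frac12$. So the counterpart of \eqref{bdgmean} has level $1$, and $\M_k$ has level $k$ when $k$ is an integer.
\item[(b)] By Newton's identities, $\prod_i\Tr(U^{n_i})$ has level $\sum_i|n_i|/N$. So the correlations of zeros found by Montgomery \cite{mont} and by Rudnick and Sarnak \cite{rs} have level below $2$.
\item[(c)] For an integer $k$, the $2k$-th moment twisted by the squared modulus of a Dirichlet polynomial of length $T^\vartheta$ has level $k+2\vartheta$. Asymptotic formulas are given in \cite{bcr} for $k=1$, $\vartheta<17/33$, and in \cite{bblr} for $k=2$, $\vartheta<1/4$. Even the conjectural ranges $k=1$, $\vartheta<1$ and $k=2$, $\vartheta<1/2$ give levels below $3$.
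\end{enumerate}

We now state our main result.

\begin{theorem}\label{main}
Let $\sigma>0$ and $k>1$ be real. If $k$ is an integer, assume that $k>\sigma$. There is a constant $c=c(k,\sigma)>0$ with the following property. For every sufficiently large $N$ and every $\kappa\in[-c,c]$, there is a function $\rho$ on $\mathrm{U}(N)$, invariant under conjugation and under $U\mapsto e^{i\theta}U$, such that $\frac12\leq\rho\leq\frac32$ and
\begin{enumerate}
\item[(i)] $\E[\rho P]=\E[P]$ for every $P\in\Pol_N(\sigma)$;
\item[(ii)] $\E|\rho-1|\leq N^{1-k^2+o(1)}$;
\item[(iii)] for every fixed real $l>0$ with $l\neq k$, there is $c'=c'(k,l)>0$ such that
\[\E[\rho\M_l]=\big(1+O(N^{-c'})\big)\E\M_l;\]
\item[(iv)] $\E[\rho\M_k]=(1+\kappa)\,\E\M_k$.
\end{enumerate}
\end{theorem}

The condition on integers cannot be relaxed, because $\M_k\in\Pol_N(\sigma)$ when $k$ is an integer and $k\leq\sigma$. For a non-integer $k>1$, for instance for the third or the fifth absolute moment, the theorem says that no finite level is enough.

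\begin{remark}
Taking $P=1$ in (i) shows that $\rho$ is a probability density. By (ii) and the Cauchy--Schwarz inequality, $\E[\rho S]=\E[S]+o(1)$ whenever $\E|S|^2$ is bounded. In particular, the local correlations of the eigenvalues are those of the GUE hypothesis, with no restriction on Fourier support. Also, since $\frac12\leq\rho\leq\frac32$, the mean of every non-negative statistic keeps its order of magnitude.
\end{remark}

The moment conjectures for different exponents turn out to be independent of one another in a strong sense.

\begin{theorem}\label{indep}
Let $\sigma>0$, and let $K$ be a finite or countable subset of $(1,\infty)$ which contains no integer $\leq\sigma$. There are invariant densities $\rho_N$ on $\mathrm{U}(N)$, satisfying $\frac12\leq\rho_N\leq\frac32$, $\E|\rho_N-1|\to0$ and \textup{(i)}, such that
\begin{equation*}
\lim_{N\to\infty}N^{-l^2}\E[\rho_N\M_l]
\end{equation*}
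exists for every $l>0$, and differs from $g_l$ precisely when $l\in K$.
\end{theorem}

Bounds for moments are usually proved by comparing the integrand with an expression whose mean is known. The next result shows that this always loses a constant factor.

\begin{theorem}\label{minorant}
Let $k$, $\sigma$ and $c$ be as in Theorem \ref{main}, let $N$ be large, and let $P_{-},P_{+}\in\Pol_N(\sigma)$ be real-valued with $P_{-}\leq\M_k\leq P_{+}$ on $\mathrm{U}(N)$. Then
\begin{equation*}
\E P_{-}\leq(1-c)\,\E\M_k\qquad\text{and}\qquad\E P_{+}\geq(1+c)\,\E\M_k .
\end{equation*}
In particular, for each $\sigma<3$, the constant which minorants of level $\sigma$ give in the sixth moment is bounded away from $42$.
\end{theorem}

The argument in \cite{wang} uses positivity together with the pairings of arbitrary cubic expressions against certain test functions. In the model, the test functions are combinations of Schur functions with three columns whose lengths stay away from $(N/2,N/2,N/2)$ by a fixed multiple of $N$. By the Jacobi--Trudi identity, these pairings have a level $\sigma<3$. An argument of this kind therefore applies to our measures as well, and it cannot reach $42$.

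The closest earlier work concerns the Alternative Hypothesis. Lagarias and Rodgers \cite{lr} and Tao \cite{tao} constructed ensembles supported on a lattice which have the known correlations of zeros but violate the GUE hypothesis. These examples say nothing against \eqref{conj} for integers $k$, since the $2k$-th moments of Tao's ensemble equal those of Haar measure for $k\leq N$; see \cite{tao} and Rodgers and Vallabhaneni \cite{rv}. Our measures behave in the opposite way, for they satisfy the GUE hypothesis and have the wrong moments.

The idea of the proof is as follows. In the model of Killip and Nenciu \cite{kn}, the polynomial $\Lambda_U$ is built in $N$ independent steps. We rotate $z$ one way during the first half of the steps and the other way during the second half. This gives a measure-preserving action of the circle, under which a function of level $\sigma$ has frequencies at most $\sigma N$. On the other hand, $\M_k$ has a substantial component at higher frequencies, and we tilt the measure by the sign of that component. A bounded tilt is enough because, for $k>1$, the moment comes from a single arc of length about $1/N$.

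The paper is organized as follows. The known results we need are collected in \S\ref{prelim}. In \S\ref{local} we prove the concentration on a single arc. In \S\ref{repn} we obtain an exact product formula for the Fourier coefficients of $|\Lambda_U|^{2k}$ under the rotations just described. Theorems \ref{main}, \ref{indep} and \ref{minorant} are proved in \S\ref{proofs}, and \S\ref{final} lists some open questions.

\section{Preliminaries}\label{prelim}

Let $\alpha_0,\dots,\alpha_{N-1}$ be independent and rotationally invariant. For $j\leq N-2$, let $|\alpha_j|^2$ have density $(j+1)(1-x)^j$ on $[0,1]$, and let $|\alpha_{N-1}|=1$. We write $\PP$ and $\E$ for probability and mean on this space too, and $\A_j$ for the $\sigma$-algebra generated by $\alpha_0,\dots,\alpha_{j-1}$. Define polynomials of degree at most $j$ by $A_0=B_0=1$ and the Szeg\H{o} recursion
\begin{equation}\label{szego}
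A_{j+1}(z)=zA_j(z)-\overline{\alpha_j}B_j(z),\qquad B_{j+1}(z)=B_j(z)-\alpha_jzA_j(z).
\end{equation}
The following result is due to Killip and Nenciu \cite[Theorem 1.2 and Proposition B.2]{kn}. We use it with the coefficients in the same order as in \cite{cmn}.

\begin{theorem}\label{knthm}
The polynomial $B_N$ has the same distribution as $\Lambda_U$ for Haar distributed $U\in\mathrm{U}(N)$.
\end{theorem}

For $z\in\T$ and $j\leq N-1$, put $u_j(z)=zA_j(z)/B_j(z)$. Then $u_0(z)=z$ and
\begin{equation}\label{prufer}
B_{j+1}=B_j\,(1-\alpha_ju_j),\qquad u_{j+1}=z\,u_j\,\omega(\alpha_ju_j),\qquad\text{where}\quad\omega(\gamma):=\frac{1-\overline\gamma}{1-\gamma}.
\end{equation}
By induction, $B_j(z)\neq0$ and $|u_j(z)|=1$ for $j\leq N-1$. The substitution $\alpha_j\mapsto e^{i(j+1)\theta}\alpha_j$ preserves $\PP$ and replaces every $B_j(z)$ by $B_j(e^{i\theta}z)$. We call it a \emph{rotation}.

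For $1\leq j\leq N-2$ we have $\E|\alpha_j|^2=1/(j+2)$ and $\E|\alpha_j|^4\ll j^{-2}$. Hence, if $\varphi$ is bounded on the unit disc and smooth near $0$, Taylor's theorem and rotational invariance give
\begin{equation}\label{taylor}
\E\varphi(\alpha_j)=\varphi(0)+\frac{\partial\overline\partial\varphi(0)}{j}+O\left(\frac1{j^2}\right).
\end{equation}

Since $u_j(z)$ is $\A_j$-measurable and has modulus one, $\alpha_ju_j(z)$ is independent of $\A_j$ and has the distribution of $\alpha_j$. Thus, for fixed $z$, the factors $1-\alpha_ju_j(z)$ in \eqref{prufer} are independent, as in \cite{bhny} and \cite{bnr}. We have $1\leq\E|1-\alpha_j|^{2a}\leq4^a$ for $a\geq0$, and so \eqref{taylor} gives
\begin{equation}\label{mn}
m_n(a):=\E|B_n(1)|^{2a}=\prod_{j<n}\E|1-\alpha_j|^{2a}\asymp n^{a^2}\qquad(1\leq n\leq N),
\end{equation}
uniformly for $a$ in compact subsets of $[0,\infty)$.

Given $n\leq N-1$ and $a>0$, let $\Q_a$ be the probability measure on $\A_n$ with density $|B_n(1)|^{2a}/m_n(a)$, and let $\E_a$ be its mean. For $\ell\leq n$, its restriction to $\A_\ell$ has density $|B_\ell(1)|^{2a}/m_\ell(a)$. Under $\Q_a$, the variable $\gamma_j:=\alpha_ju_j(1)$ is still independent of $\A_j$, and its distribution is that of $\alpha_j$ weighted by $|1-\alpha_j|^{2a}$. Markov's inequality for $|B_n(1)|^{\pm2x}$ and \eqref{mn} give
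\begin{equation}\label{chernoff}
\Q_a\left(\left|\frac{\log|B_n(1)|}{\log(n)}-a\right|>x\right)\ll_a n^{-x^2}\qquad(0<x\leq a).
\end{equation}

For a polynomial $B$ of degree at most $n$, let $\|B\|$ be its maximum modulus on $\T$. We will use
\begin{equation}\label{bern}
\|B\|^2\leq n\int_{-\pi}^{\pi}|B(e^{i\theta})|^2\,d\theta,\qquad\big\langle|B|^{2k}\big\rangle\geq\frac{\|B\|^{2k}}{2\pi\,4^kn}.
\end{equation}
The first bound is the Cauchy--Schwarz inequality for the coefficients. The second holds because, by Bernstein's inequality, $|B|\geq\|B\|/2$ on an arc of length $1/n$.

\section{New results on $B_n(z)$}\label{local}

That moments with $k>1$ are governed by a few microscopic arcs is part of the freezing picture of Fyodorov, Hiary and Keating \cite{fhk}. We need a form of it which loses only a constant factor. It is proved in Theorem \ref{arc} with the help of the branching structure used by Chhaibi, Madaule and Najnudel \cite{cmn}: the values at two points a distance $\theta$ apart move together up to step $1/\theta$, and almost independently after that. Throughout this section $n\leq N-1$. We begin with the first of these two stages.

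\begin{lemma}\label{locmax}
Let $G_\ell=\max_{|\theta|\leq\pi/\ell}|B_\ell(e^{i\theta})|$. For fixed $p>0$ and $1\leq\ell\leq n$, we have $\E G_\ell^{2p}\ll\ell^{p^2}$.
\end{lemma}
\begin{proof}
Since $|B_\ell|^{2p}$ is subharmonic, $G_\ell^{2p}$ is at most $\ell^2/\pi$ times the area integral of $|B_\ell|^{2p}$ over the disc $|z-1|\leq5/\ell$. By rotational invariance, $\E|B_\ell(z)|^{2p}$ depends only on $|z|$. The monotonicity of integral means, applied to $B_\ell(z)$ and to $z^\ell B_\ell(1/z)$, shows that it is at most $\max(1,|z|)^{2p\ell}m_\ell(p)$. On our disc this is at most $e^{10p}m_\ell(p)$, and \eqref{mn} completes the proof.
\end{proof}

The next lemma deals with the second stage.

\begin{lemma}\label{twopoint}
Fix $a>0$. Let $1\leq\ell\leq n$ and $z=e^{i\theta}$ with $|\theta|\leq\pi$. If $\ell|\theta|\geq1$, or if $\ell\geq n/2$, then
\begin{equation*}
\E_a\left|\frac{B_n(z)}{B_\ell(z)}\right|^2\ll\frac n\ell .
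\end{equation*}
\end{lemma}
\begin{proof}
For $\ell\leq j\leq n$, let $x_j=|B_j(z)/B_\ell(z)|^2$ and $y_j=x_ju_j(z)/u_j(1)$, so that $|y_j|=x_j$. From \eqref{prufer} we obtain the linear recursions
\begin{align*}
x_{j+1}&=(1+|\gamma_j|^2)x_j-2\Re(\gamma_jy_j),\\
y_{j+1}&=z\,\overline{\omega(\gamma_j)}\left(y_j-2\overline{\gamma_j}\,x_j+\overline{\gamma_j}^{\,2}\,\overline{y_j}\right).
\end{align*}
By \eqref{taylor}, we have $\E_a|\gamma_j|^2=1/j+O(j^{-2})$ and $\E_a\gamma_j=-a/j+O(j^{-2})$, while $\E_a\omega(\gamma_j)=1+O(1/j)$ and $\E_a[\omega(\gamma_j)\gamma_j]=O(1/j)$. Put $X_j=\E_ax_j$ and $Y_j=\E_ay_j$. Then $X_\ell=1$ and $|Y_j|\leq X_j$. As $\gamma_j$ is independent of $\A_j$,
\begin{equation}\label{xy}
X_{j+1}=\left(1+\frac1j\right)X_j+\frac{2a}{j}\Re Y_j+O\left(\frac{X_j}{j^2}\right),\qquad Y_{j+1}=zY_j+O\left(\frac{X_j}{j}\right).
\end{equation}
In particular, $X_{j+1}\leq(1+O(1/j))X_j$. So $X_j\ll_C1$ for $j\leq C\ell$, whatever the constant $C$. This proves the lemma when $n\leq C\ell$, and in particular when $\ell\geq n/2$.

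Now let $\ell|\theta|\geq1$. To remove the oscillating term in \eqref{xy}, put
\begin{equation*}
W_j=X_j+\frac{2a}{j}\Re\left(\frac{Y_j}{1-z}\right)=X_j\left(1+O\left(\frac1{j|\theta|}\right)\right).
\end{equation*}
We fix an integer $C$ so large that $X_j/2\leq W_j\leq2X_j$ for $j\geq C\ell$. Since $1+z/(1-z)=1/(1-z)$, for these $j$ it follows from \eqref{xy} that
\begin{equation*}
W_{j+1}=W_j+\frac{X_j}{j}+O\left(\frac{X_j}{j^2|\theta|}\right)=W_j\left(1+\frac1j+O\left(\frac{1}{j^2|\theta|}\right)\right).
\end{equation*}
The sum of $1/(j^2|\theta|)$ over $j\geq\ell$ is bounded. Hence $W_n\ll n/\ell$, and the lemma follows.
\end{proof}

Fix $k>1$, and for $r\in\mathbb{Z}$ write
\begin{equation}\label{wdef}
w(r)=\big\langle z^r|B_n(z)|^{2k}\big\rangle .
\end{equation}
Concentration on one arc will be expressed by saying that $|w(r)|$ is comparable to $w(0)$ for all $|r|$ up to a fixed multiple of $n$.

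\begin{theorem}\label{arc}
Let $k>1$. There is $\delta=\delta(k)\in(0,1)$ for which the following holds. Let $\Omega\in\A_n$ be the event that
\begin{equation*}
|w(r)|\geq\tfrac12w(0)\ \text{ for all }|r|\leq\delta n,\qquad\text{and}\qquad\left|\frac{\log\|B_n\|}{\log(n)}-k\right|\leq\frac{2}{\log^{1/3}(n)} .
\end{equation*}
Then $\Omega$ is invariant under rotations and, for large $n$,
\begin{enumerate}
\item[(a)] $\Q_k(\Omega)\geq\frac12$;
\item[(b)] $\PP(\Omega)\leq n^{1-k^2+o(1)}$;
\item[(c)] for every fixed $l>0$ with $l\neq k$, there is $c'>0$ such that $\Q_l(\Omega)\ll n^{-c'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The invariance is clear. Let $\ell$ run over the powers of $2$ in $[1,n]$. We partition $[-\pi,\pi]$ into the sets $I_\ell=\{\pi/(2\ell)<|\theta|\leq\pi/\ell\}$, except that for the largest $\ell$ we take $I_\ell=\{|\theta|\leq\pi/\ell\}$. Put
\begin{equation*}
R_\ell=n\int_{I_\ell}\left|\frac{B_n(e^{i\theta})}{B_\ell(e^{i\theta})}\right|^2d\theta .
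\end{equation*}
By the definition of $G_\ell$ and by Lemma \ref{twopoint}, for every fixed $a>0$,
\begin{equation}\label{shell}
n\int_{I_\ell}|B_n(e^{i\theta})|^2\,d\theta\leq G_\ell^2R_\ell,\qquad\E_aR_\ell\ll(n/\ell)^2 .
\end{equation}

We first prove (a). Let $\eta=(k-1)/8$, let $\lambda\geq1$, and write $x=n/\ell$. Lemma \ref{locmax} and \eqref{mn} give
\begin{equation*}
\E_k\left(\frac{G_\ell}{|B_\ell(1)|}\right)^{2k}=\frac{\E G_\ell^{2k}}{m_\ell(k)}\ll1,\qquad
\E_k\left|\frac{B_\ell(1)}{B_n(1)}\right|^{2(k-1)}=\frac{m_n(1)\,m_\ell(k)}{m_\ell(1)\,m_n(k)}\ll x^{1-k^2}.
\end{equation*}
From these bounds, \eqref{shell} and Markov's inequality, we get
\begin{align*}
\Q_k\left(G_\ell^2>\lambda x^{\eta}|B_\ell(1)|^2\right)&\ll\lambda^{-k}x^{-k\eta},\\
\Q_k\left(R_\ell>\lambda x^{2+\eta}\right)&\ll\lambda^{-1}x^{-\eta},\\
\Q_k\left(|B_\ell(1)|^2>\lambda x^{-2-3\eta}|B_n(1)|^2\right)&\ll\lambda^{1-k}x^{-5\eta(k-1)}.
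\end{align*}
It is in the last line that we need $k>1$. The sums of the right-hand sides over $\ell$ are geometric. So we can fix $\lambda$ such that, with $\Q_k$-probability at least $3/4$, none of these events occurs for any $\ell$. In that case $G_\ell^2R_\ell\leq\lambda^3x^{-\eta}|B_n(1)|^2$ for every $\ell$. If $I_\ell$ contains a point with $|\theta|\geq L/n$, then $x\geq\max(1,L/\pi)$. Hence there is a constant $D=D(k)$ such that
\begin{equation}\label{tail}
n\int_{L/n\leq|\theta|\leq\pi}|B_n(e^{i\theta})|^2\,d\theta\leq D(1+L)^{-\eta}|B_n(1)|^2\qquad\text{for all }L\geq0 .
\end{equation}

By \eqref{tail} and the second bound in \eqref{bern}, the contribution of $|\theta|\geq L/n$ to $w(0)$ is at most
\begin{equation*}
\frac{D(1+L)^{-\eta}\|B_n\|^{2k}}{2\pi n}\leq4^kD(1+L)^{-\eta}\,w(0).
\end{equation*}
Fix $L\geq1$ so that this is at most $w(0)/8$, and let $\delta=1/(4L)$. For $|r|\leq\delta n$, we then have
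\begin{equation*}
|w(r)-w(0)|\leq\left(\frac{|r|L}{n}+\frac28\right)w(0)\leq\frac12w(0).
\end{equation*}
This gives the first condition in the definition of $\Omega$. Next, \eqref{tail} with $L=0$ and the first bound in \eqref{bern} show that $|B_n(1)|\leq\|B_n\|\leq\sqrt D\,|B_n(1)|$. So, by \eqref{chernoff} with $x=\log^{-1/3}(n)$, the second condition holds after discarding a further event of $\Q_k$-probability $o(1)$. This proves (a).

On $\Omega$ we have $w(0)\geq n^{2k^2-1-o(1)}$ by \eqref{bern}, whereas $\E w(0)=m_n(k)\ll n^{k^2}$. Markov's inequality gives (b).

If $l>k$, then (c) follows from \eqref{chernoff}, because $|B_n(1)|\leq n^{k+o(1)}$ on $\Omega$. Let $l<k$, put $l^*=\max(l,1)$, and let $y=\frac12\min(1,k-l^*)$. Since $|B_\ell(1)|\leq G_\ell$, Lemma \ref{locmax} gives $\E_lG_\ell^{2y}\ll\ell^{2ly+y^2}$. Together with \eqref{shell}, this yields
\begin{equation*}
\Q_l\left(G_\ell>\ell^{\,l}n^y\right)\ll n^{-y^2},\qquad\Q_l\left(R_\ell>(n/\ell)^2n^y\right)\ll n^{-y}.
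\end{equation*}
Therefore, outside an event of $\Q_l$-probability $O(n^{-y^2}\log(n))$,
\begin{equation*}
\|B_n\|^2\leq\sum_\ell G_\ell^2R_\ell\ll n^{2l^*+3y}\log(n).
\end{equation*}
As $2l^*+3y<2k$, this is incompatible with $\Omega$ for large $n$. The proof is complete.
\end{proof}

\section{A new representation for $|B_N(z)|^{2k}$}\label{repn}

Let the torus $\T^N$ act on the coefficients by
\begin{equation*}
(t\cdot\alpha)_j=t_0t_1\cdots t_j\,\alpha_j\qquad(0\leq j\leq N-1).
\end{equation*}
This action preserves $\PP$, and the rotations form its diagonal subgroup. We first show that its effect is to replace $z$ by $t_jz$ in the $j$-th step of \eqref{szego}. This limits the frequencies which a function of level $\sigma$ can have.

\begin{lemma}\label{freq}
Let $s_0,\dots,s_{N-1}\in\{0,1,-1\}$ with $\sum_js_j=0$, and put $\tau_b=(e^{ibs_j})_j\in\T^N$. Let $P\in\Pol_N(\sigma)$, regarded as a function of $\alpha$ through the coefficients of $B_N$. Then, for every $\alpha$, the function $b\mapsto P(\tau_b\cdot\alpha)$ is a trigonometric polynomial of degree at most $\sigma N$.
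\end{lemma}
\begin{proof}
Let $A_j'$ and $B_j'$ be the polynomials attached to $t\cdot\alpha$, and put $A_j''=t_0\cdots t_{j-1}A_j'$. Then \eqref{szego} becomes
\begin{equation*}
A''_{j+1}=t_jzA''_j-\overline{\alpha_j}B'_j,\qquad B'_{j+1}=B'_j-\alpha_jt_jzA''_j .
\end{equation*}
So $B_N'$ is a polynomial in $t_0z,\dots,t_{N-1}z$ of degree at most one in each of them. That is,
\begin{equation*}
B'_N(z)=\sum_{S\subseteq\{0,\dots,N-1\}}c_S(\alpha)\,z^{|S|}\prod_{j\in S}t_j .
\end{equation*}
Now take $t=\tau_b$. The frequencies which occur in the coefficient of $z^a$ have the form $\sum_{j\in S}s_j=-\sum_{j\notin S}s_j$ with $|S|=a$. They are at most $\min(a,N-a)$ in absolute value. In particular, the coefficient of $z^N$, which gives the determinant, does not depend on $b$. The result follows from \eqref{level}.
\end{proof}

We next compute the Fourier coefficients of $|B_N(z)|^{2k}$ for every real $k>0$. For $|\alpha|\leq1$ and integers $h$ and $h'$, define
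\begin{equation}\label{adef}
C(\alpha;h,h')=\int_{\T}|1-\alpha u|^{2k}\,\omega(\alpha u)^{h'}\,u^{h'-h}\,du .
\end{equation}
Here and below, integrals over tori are taken with respect to Haar probability measure.

\begin{theorem}\label{product}
Let $0\leq n\leq N-1$, and identify $\T^{N-n}$ with the subgroup of $\T^N$ on which $t_j=1$ for $j<n$. Let $h=(h_n,\dots,h_{N-1})\in\mathbb{Z}^{N-n}$, and put $h_N=0$. For every $z\in\T$,
\begin{equation*}
\int_{\T^{N-n}}|B_N(z;t\cdot\alpha)|^{2k}\prod_{j=n}^{N-1}t_j^{-h_j}\,dt
=|B_n(z)|^{2k}\,u_n(z)^{h_n}\,z^{h_{n+1}+\cdots+h_{N-1}}\prod_{j=n}^{N-1}C(\alpha_j;h_j,h_{j+1}).
\end{equation*}
\end{theorem}
\begin{proof}
For $j\geq n$, put $v_j=t_n\cdots t_j\,u_j(z;t\cdot\alpha)$. By \eqref{prufer},
\begin{equation*}
B_N(z;t\cdot\alpha)=B_n(z)\prod_{j=n}^{N-1}(1-\alpha_jv_j),\qquad v_n=t_nu_n(z),\qquad v_{j+1}=t_{j+1}\,z\,v_j\,\omega(\alpha_jv_j).
\end{equation*}
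Each $v_j$ is $t_j$ times a unimodular function of the earlier variables. So the map $t\mapsto v$ is a measure-preserving bijection of $\T^{N-n}$. Solving for the $t_j$, we find that
\begin{equation*}
\prod_{j=n}^{N-1}t_j^{-h_j}=u_n(z)^{h_n}\,z^{h_{n+1}+\cdots+h_{N-1}}\prod_{j=n}^{N-1}v_j^{h_{j+1}-h_j}\,\omega(\alpha_jv_j)^{h_{j+1}} .
\end{equation*}
In the variables $v_j$, the integral therefore splits into a product of the integrals \eqref{adef}.
\end{proof}

We think of $h$ as a lattice path, with one factor $C$ for each step. The following lemma bounds the factors from below.

\begin{lemma}\label{steps}
Let $H$ be a positive integer, with $H\leq k$ if $k$ is an integer. Let $|h|,|h'|\leq H$, and let $j\leq N-2$ be sufficiently large in terms of $k$ and $H$. Then
\begin{equation*}
\E|C(\alpha_j;h,h)|^2=1+O(1/j),\qquad\text{and}\qquad\E|C(\alpha_j;h,h')|^2\gg1/j\quad\text{if }|h-h'|=1 .
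\end{equation*}
\end{lemma}
\begin{proof}
The function $C$ is bounded by $4^k$. For $|\alpha|<1$, the integrand in \eqref{adef} equals $(1-\alpha u)^{k-h'}(1-\overline{\alpha u})^{k+h'}u^{h'-h}$. The binomial theorem gives
\begin{equation*}
C(\alpha;h,h')=\begin{cases}1+O(|\alpha|^2),&h'=h,\\-(k+h')\,\overline\alpha+O(|\alpha|^3),&h'=h+1,\\-(k-h')\,\alpha+O(|\alpha|^3),&h'=h-1.\end{cases}
\end{equation*}
If $k$ is not an integer, the coefficients $k\pm h'$ do not vanish. If $k$ is an integer, then $h'>-H\geq-k$ in the second case and $h'<H\leq k$ in the third, so again they do not vanish. The lemma follows from $\E|\alpha_j|^2=1/(j+2)$ and $\E|\alpha_j|^4\ll j^{-2}$.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Let $H=k$ if $k$ is an integer, and let $H=\lfloor\sigma\rfloor+1$ otherwise. In both cases $H>\sigma$ and Lemma \ref{steps} applies. Fix $\varepsilon\in(0,\frac1{10})$ such that
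\begin{equation*}
\sigma':=H(1-5\varepsilon)>\sigma .
\end{equation*}
Implied constants may depend on $k$ and $\sigma$, and $N$ is large. Put $n=\lfloor\varepsilon N\rfloor$ and $m=\lfloor N/2\rfloor$, and let $w$, $\delta$ and $\Omega$ be as in \eqref{wdef} and Theorem \ref{arc}. We write $\M_l$ also for $\langle|B_N|^{2l}\rangle$. Define
\begin{equation*}
s_j=\begin{cases}1,&n\leq j<m,\\-1,&m\leq j<2m-n,\\0,&\text{otherwise},\end{cases}
\end{equation*}
and let $\tau_b$ be as in Lemma \ref{freq}. Note that $\tau_b\in\T^{N-n}$. This group fixes $\alpha_0,\dots,\alpha_{n-1}$ and preserves the conditional distribution of $\alpha$ given $\A_n$.

We first construct an operator which removes the low frequencies. Let $J=\lceil\sigma N\rceil$ and $J'=\lfloor\sigma'N\rfloor$. Let $F_J$ denote the Fej\'er kernel with Fourier coefficients $\max(0,1-|\nu|/J)$, and put $V=(J'F_{J'}-JF_J)/(J'-J)$. The kernel $V$ is real and even. Its Fourier coefficients equal $1$ for $|\nu|\leq J$ and $0$ for $|\nu|\geq J'$, and its $L^1$-norm is at most $(J'+J)/(J'-J)\ll1$. Define
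\begin{equation*}
\Pi f(\alpha)=f(\alpha)-\frac1{2\pi}\int_{-\pi}^{\pi}V(b)\,f(\tau_b\cdot\alpha)\,db .
\end{equation*}
This operator is self-adjoint, preserves real functions, and commutes with multiplication by $\A_n$-measurable functions. There is a constant $C_0$, independent of $N$, which bounds its norm on $L^p$ for $1\leq p\leq\infty$, both for $\PP$ and for the conditional distribution given $\A_n$. By Lemma \ref{freq},
\begin{equation}\label{kill}
\Pi P=0\qquad\text{for all }P\in\Pol_N(\sigma).
\end{equation}

Let $X=\Pi\M_k$. The main step is to show that
\begin{equation}\label{key}
\E\big[\mathbf{1}_\Omega|X|\big]\gg\E\M_k .
\end{equation}
We do this by comparing the conditional second and fourth moments of $X$.

Let $\widehat{\M}(h)$ be the $h$-th Fourier coefficient of $t\mapsto\M_k(t\cdot\alpha)$ on $\T^{N-n}$. If $h_n=0$, then averaging Theorem \ref{product} over $z$ gives
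\begin{equation}\label{mhat}
\widehat{\M}(h)=w\Big(\sum_jh_j\Big)\prod_{j=n}^{N-1}C(\alpha_j;h_j,h_{j+1}).
\end{equation}
If $\sum_js_jh_j\geq J'$, then $t\mapsto X(t\cdot\alpha)$ has the same $h$-th coefficient. Let $\mathcal H$ be any set of paths with this property. By the invariance of the conditional distribution and Bessel's inequality,
\begin{equation}\label{bessel}
\E[X^2\mid\A_n]=\E\left[\int_{\T^{N-n}}X(t\cdot\alpha)^2\,dt\ \Big|\ \A_n\right]\geq\sum_{h\in\mathcal H}\E\big[|\widehat{\M}(h)|^2\mid\A_n\big].
\end{equation}

We say that $h$ rises at $j$ if $h_{j+1}=h_j+1$, and falls at $j$ if $h_{j+1}=h_j-1$. Put $r=\lfloor\delta n/(2H)\rfloor$, so that $N\ll r\leq n/2$. Let $\mathcal H$ consist of the paths with $h_n=0$ which
\begin{itemize}
\item rise at $H$ distinct points of $[n,n+r)$,
\item fall at $2H$ distinct points of $[m,m+r)$,
\item rise at $H$ distinct points of $[2m-n,2m-n+r)$,
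\end{itemize}
and satisfy $h_{j+1}=h_j$ for all other $j$. Then
\begin{equation*}
|\mathcal H|=\binom rH^2\binom r{2H}\gg N^{4H}.
\end{equation*}
Every $h\in\mathcal H$ stays in $[-H,H]$ and has $h_{N-1}=0$. We have $s_jh_j=H$ for $j\in[n+r,m)$ and for $j\in[m+r,2m-n)$, and there are only $2r$ other indices with $s_j\neq0$. Hence
\begin{equation*}
\sum_js_jh_j\geq2H(m-n-2r)\geq H(N-1-4\varepsilon N)\geq J',
\end{equation*}
so \eqref{bessel} applies. Further, $\sum_jh_j$ is the sum of the positions of the falls minus the sum of the positions of the rises. Since $2Hm-Hn-H(2m-n)=0$, it follows that
\begin{equation*}
\Big|\sum_jh_j\Big|\leq2Hr\leq\delta n .
\end{equation*}
Thus, on $\Omega$, the first factor in \eqref{mhat} is at least $w(0)/2$ in absolute value.

The remaining factors in \eqref{mhat} are independent of one another and of $\A_n$. By Lemma \ref{steps}, the $4H$ rises and falls contribute $\gg N^{-4H}$ to the mean square of their product. The other indices $j\leq N-2$ contribute $\prod(1+O(1/j))\gg1$, because $n\gg N$. The index $N-1$ contributes a positive constant, as $C(\alpha_{N-1};0,0)=\langle|1-z|^{2k}\rangle$. Summing over $\mathcal H$ in \eqref{bessel}, we obtain
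\begin{equation}\label{second}
\E[X^2\mid\A_n]\gg w(0)^2\qquad\text{on }\Omega .
\end{equation}

In the other direction, Minkowski's inequality and \eqref{mn} give
\begin{equation}\label{fourth}
\E[X^4\mid\A_n]\leq C_0^4\,\E[\M_k^4\mid\A_n]\leq C_0^4\,w(0)^4\,\frac{m_N(4k)}{m_n(4k)}\ll w(0)^4 .
\end{equation}
By H\"older's inequality, $\E[X^2\mid\A_n]^3\leq\E[\,|X|\mid\A_n]^2\,\E[X^4\mid\A_n]$. So \eqref{second} and \eqref{fourth} imply that $\E[\,|X|\mid\A_n]\gg w(0)$ on $\Omega$. Since $\Omega$ is invariant under rotations, Theorem \ref{arc}(a) now gives
\begin{equation*}
\E\big[\mathbf{1}_\Omega|X|\big]\gg\E[\mathbf{1}_\Omega w(0)]=\E\big[\mathbf{1}_\Omega|B_n(1)|^{2k}\big]=\Q_k(\Omega)\,m_n(k)\gg m_N(k)=\E\M_k .
\end{equation*}
This proves \eqref{key}.

We can now define the perturbation. Let
\begin{equation*}
g=\frac{1}{2C_0}\,\mathbf{1}_\Omega\,\Pi(\sgn X),\qquad\text{so that}\qquad|g|\leq\tfrac12\mathbf{1}_\Omega .
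\end{equation*}
For every bounded $f$, we have $2C_0\,\E[gf]=\E[\mathbf{1}_\Omega\sgn(X)\,\Pi f]$. Hence, by \eqref{kill} and \eqref{key}, there is $c=c(k,\sigma)>0$ such that
\begin{equation}\label{g1}
\E[gP]=0\quad\text{for }P\in\Pol_N(\sigma),\qquad\qquad\E[g\M_k]\geq c\,\E\M_k .
\end{equation}
Moreover, by the invariance of $\Omega$ and the independence of the factors in \eqref{prufer},
\begin{equation}\label{g2}
\E|g|\leq\PP(\Omega),\qquad\qquad|\E[g\M_l]|\leq\E\big[\mathbf{1}_\Omega|B_N(1)|^{2l}\big]=\Q_l(\Omega)\,\E\M_l .
\end{equation}

It remains to return to $\mathrm{U}(N)$. Write $\E[g\mid B_N]=\widetilde g(B_N)$ with $|\widetilde g|\leq\frac12$. Given $|\kappa|\leq c$, put
\begin{equation*}
\rho(U)=1+\frac{\kappa\,\E\M_k}{\E[g\M_k]}\ \widetilde g(\Lambda_U).
\end{equation*}
This is a class function with values in $[\frac12,\frac32]$. By Theorem \ref{knthm}, properties (i) and (iv) follow from \eqref{g1}. Properties (ii) and (iii) follow from \eqref{g2} and parts (b) and (c) of Theorem \ref{arc}. Finally, replace $\rho(U)$ by the mean of $\rho(e^{i\theta}U)$ over $\theta$. This preserves all four properties, because the space $\Pol_N(\sigma)$ and each function $\M_l$ are invariant under $U\mapsto e^{i\theta}U$.
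\qed

\subsection{Proof of Theorem \ref{indep}}
Write $K=\{k_1,k_2,\dots\}$ and $c_i=c(k_i,\sigma)$. Let $\rho_N^{(i)}$ be the function given by Theorem \ref{main} for $k=k_i$ and $\kappa=c_i$ when $N$ is large enough for that theorem, and let $\rho_N^{(i)}=1$ otherwise. Put
\begin{equation*}
\rho_N=1+\sum_{i}2^{-i}\big(\rho_N^{(i)}-1\big).
\end{equation*}
This function is invariant, takes values in $[\frac12,\frac32]$, and satisfies (i). By (ii) and dominated convergence, $\E|\rho_N-1|\to0$.

Fix $l>0$. The ratio $\E[(\rho_N^{(i)}-1)\M_l]/\E\M_l$ is at most $\frac12$ in absolute value. As $N\to\infty$, it tends to $c_i$ if $l=k_i$, and to $0$ otherwise. By dominated convergence again, $N^{-l^2}\E[\rho_N\M_l]$ tends to $(1+2^{-i}c_i)g_l$ if $l=k_i$, and to $g_l$ if $l\notin K$.
\qed

\subsection{Proof of Theorem \ref{minorant}}
Let $\rho_{\pm}$ be given by Theorem \ref{main} with $\kappa=\pm c$. Since $\rho_-$ is positive,
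\begin{equation*}
\E P_{-}=\E[\rho_{-}P_{-}]\leq\E[\rho_{-}\M_k]=(1-c)\,\E\M_k .
\end{equation*}
The bound for $P_+$ follows from $\rho_+$ in the same way.
\qed

\section{Concluding remarks}\label{final}

Theorem \ref{main} indicates where a proof of \eqref{conj} for $k=3$ needs new input. The only part of the sixth moment which escapes every level $\sigma<3$ is the one in which all six sums have length $T^{1/2+o(1)}$. This part is contained in the mean square, along a ray close to the imaginary axis, of the Lambert series
\[\sum_{n=1}^{\infty}\frac{d(n)}{e^{ny}-1}=\sum_{n=1}^{\infty}d_3(n)e^{-ny};\]
see \cite[\S7.13]{titch}. In the model, it cannot be recovered from the mean values of any fixed lower level, even with the GUE hypothesis and the asymptotic formulas for all the other moments.

Our constant $c(k,\sigma)$ is effective, but it is small and we have not computed it. It would be interesting to find the exact range of sixth moment constants which is compatible with a given level $\sigma<3$. Its lower end is the best bound that mean values of that level can give.

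We have also left open the range $0<k<1$. There the moment is spread over many arcs, so the proof of Theorem \ref{arc} breaks down. A counterexample would seem to require changing the local structure on a positive proportion of the arcs at once.

Finally, the same question can be asked for the joint moments of $\zeta$ and $\zeta'$, of which \eqref{bdgmean} is the first, and for the orthogonal and symplectic groups. For these groups the coefficients $\alpha_j$ are real, so the torus action of \S\ref{repn} would have to be replaced.

\end{document}
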